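\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Scyc}{\mathrm{S}_{2\text{-}\mathrm{cyc}}}

\begin{document}

\title{\bf\Large The second Hochschild cohomology of bipartite Brauer graph algebras via a central element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} We give a short proof of the formula of Liu, Wang and Xing for the dimension of the second Hochschild cohomology group of a bipartite Brauer graph algebra, and we recover their basis of standard cocycles. The proof presents the algebra as a quadratic monomial algebra modulo one central non-zero-divisor. It needs no reduction system and computes the group over an arbitrary field.}

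\section{Introduction}

A Brauer graph is a graph with a multiplicity and a cyclic order of the half-edges at each vertex. It determines a finite dimensional symmetric algebra, its Brauer graph algebra (see the survey \cite{Sch}), and also an oriented surface, which Opper and Zvonareva \cite{OZ} used to classify these algebras up to derived equivalence. For a bipartite Brauer graph, Liu, Wang and Xing \cite{LWX} computed the second Hochschild cohomology of the algebra and interpreted the resulting deformations on the surface.

Our aim is a simpler proof of their computation. The proof in \cite{LWX}, which is the only one we know of, builds a reduction system from a Gr\"obner basis and then applies the resolution of Chouhy and Solotar \cite{CS} and the method of Barmeier and Wang \cite{BW}. According to the local shape of the graph, it distinguishes twelve forms of $2$-cochains, thirteen cases of the cocycle condition and eight cases of coboundaries.

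We avoid this case analysis by two observations. First, the bipartition lets one add up all the commutativity relations of the algebra $B$ into a single element $z$, which is a central non-zero-divisor modulo the zero relations. It follows that the cocycles which vanish on the zero relations are just the elements of the centre $Z(B)$. Second, the bipartition colours the arrows with two colours, so a non-trivial non-zero path parallel to a zero relation $\beta\alpha$ must start with $\alpha$ or end with $\beta$. This allows one to subtract a single coboundary from any cocycle and make it vanish on all zero relations outside the bigons. The four types of standard cocycles of \cite{LWX} then appear as follows.
\begin{itemize}
\item Type (A) is the central element $1$.
\item Type (B) consists of the central elements $c_v^i$ with $1\le i<m(v)$, where $c_v$ is the sum of the cycles going once around the vertex $v$, and $m(v)$ is the multiplicity of $v$.
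\item Type (C) consists of the socle elements at the edges outside a spanning tree.
\item Type (D) consists of two cocycles for each bigon. Only these change the zero relations.
\end{itemize}

Counting them gives \cite[Theorem 1.1]{LWX}, which is stated there for algebraically closed fields.

\begin{theorem}[see Corollary \ref{cor:dim} and Example \ref{ex:local}]\label{thm:main}
Let $\kk$ be a field of characteristic zero, and let $B=\kk Q/I$ be the algebra of a connected bipartite Brauer graph $(\Gamma,m)$ with vertex set $V$ and edge set $E$. Write $\Scyc$ for the set of closed paths $\alpha\beta$ of length two such that $\alpha\ne\beta$ and $\alpha\beta,\beta\alpha\in I$.
\begin{enumerate}[(1)]
\item For non-local $B$ one has
\[
\dim_\kk\HH^2(B)=2+\sum_{v\in V}(m(v)-1)+|E|-|V|+|\Scyc|.
\]
\item For local $B$, the graph $\Gamma$ is a single edge whose two ends have multiplicities $m_1\ge m_2$, say. Then $\dim_\kk\HH^2(B)$ equals $m_1+m_2+1$ if $m_2>1$, and equals $m_1$ if $m_2=1$.
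\end{enumerate}
\end{theorem}

Corollary \ref{cor:dim} also gives the basis of standard cocycles, and the dimension in every characteristic. We do not revisit the formal deformations and surface models studied in \cite{LWX}.

Several ingredients come from earlier work. The algebra defined by the zero relations alone is, up to completion, a ribbon graph order. These orders go back to Kauer and Roggenkamp \cite{KR}, and the idea of obtaining (twisted) Brauer graph algebras from them by factoring out a central element is taken from Gnedin \cite[Section 3]{Gne}; see also Eisele \cite{Eis}. The comparison of the Hochschild cohomology of an algebra with that of its quotient by a normal element is studied by Su\'arez-\'Alvarez \cite[Section 4]{SA}, and Proposition \ref{prop:exact} is a change-of-rings sequence of this kind. The overlap condition \eqref{eq:C1} below is the one given by Bardzell's resolution \cite{Bar}. The centre of $B$ is known \cite{AZ,Sie}, and derivations of $B$ are computed in \cite{CSS,LX}. We prove directly everything that we need, and assume only the standard bimodule resolution of a path algebra and basic homological algebra.

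\medskip
\textbf{Outline.}\; Section \ref{sec:2} fixes the notation, introduces $z$, and finds a basis and the centre of $B$. Section \ref{sec:3} describes the $2$-cocycles and the relevant $2$-coboundaries, and deduces Theorem \ref{thm:main}.

\section{Brauer graph algebras and a central element}\label{sec:2}

From now on $\kk$ is any field. Paths are composed from right to left, and a path $p$ goes from $o(p)$ to $t(p)$. The vertices of a quiver are identified with the trivial paths.

\subsection{Review on bipartite Brauer graph algebras}

A \emph{bipartite Brauer graph} $(\Gamma,m)$ consists of a finite connected graph with vertex set $V=V_1\sqcup V_2$ and edge set $E\neq\emptyset$ in which every edge joins $V_1$ to $V_2$, a cyclic order of the edges at each vertex, and a function $m\colon V\to\mathbb Z_{>0}$. Multiple edges are allowed. Let $\val(v)$ be the number of edges at $v$, and put $N_v=m(v)\val(v)$.

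The quiver $Q$ has vertex set $Q_0=E$. For each $v\in V$ and each edge $e$ at $v$, it has an \emph{arrow around $v$} from $e$ to the successor of $e$ at $v$. This arrow is a loop exactly when $\val(v)=1$. We give it the \emph{colour} $i$ if $v\in V_i$. Thus
\begin{quote}
\emph{at each vertex of $Q$, exactly one arrow of each colour starts and exactly one arrow of each colour ends.}
\end{quote}
A non-trivial path is \emph{pure} if all its arrows have the same colour, and \emph{mixed} otherwise. A pure path runs around a single $v\in V$ and is determined by its colour, origin and length. It is closed exactly when $\val(v)$ divides its length. We call it \emph{short} if its length is less than $N_v$, and a \emph{full cycle} if its length is $N_v$. There are two full cycles at each $e\in E$, one of each colour.

\begin{definition}
The \emph{zero relations} are the mixed paths of length two. Let $I\subset\kk Q$ be the ideal generated by the zero relations and by the difference of the two full cycles at $e$, for each $e\in E$. The \emph{Brauer graph algebra} of $(\Gamma,m)$ is $B=\kk Q/I$.
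\end{definition}

This is the presentation in \cite[Section 2.1]{LWX}. We keep the loops around the vertices with $N_v=1$, so $I$ need not be admissible.

Each arrow $\beta$ is the first arrow of exactly one zero relation $\gamma\beta$ and the last arrow of exactly one zero relation $\beta\alpha$. We call $\gamma\beta\alpha$ an \emph{alternating path}. For an arrow $\alpha$ around $v$, let $\alpha^*$ be the path of length $N_v-1$ such that $\alpha\alpha^*$ and $\alpha^*\alpha$ are full cycles.

A \emph{bigon} is a pair of arrows $\{\alpha,\beta\}$ such that $\beta\alpha$ is a closed zero relation. In that case $\beta\alpha$ and $\alpha\beta$ are the only zero relations containing $\alpha$ or $\beta$. We write $b$ for the number of bigons.

\subsection{The central element}

Let $I_0$ be the ideal generated by the zero relations. It is spanned by the mixed paths, so the trivial and the pure paths form a basis of $\Lambda=\kk Q/I_0$. Let $z_i\in\kk Q$ be the sum of all full cycles of colour $i$, and put
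\[
z=z_1-z_2 .
\]

\begin{lemma}\label{lem:z}
\begin{enumerate}[(1)]
\item If $\gamma\beta\alpha$ is an alternating path and $\beta$ has colour $i$, then in $\kk Q$
\begin{equation}\label{eq:z}
\beta z-z\beta=(-1)^i(\beta\alpha\,\alpha^*-\gamma^*\,\gamma\beta).
\end{equation}
Hence $z$ is central in $\Lambda$, and $I=I_0+z\,\kk Q$.
\item If $a\in\kk Q$ and $za\in I_0$, then $a\in I_0$.
\item The algebra $B$ has a basis consisting of the trivial paths, the short paths, and the elements $s_e$ $(e\in E)$, where $s_e$ is the common class of the two full cycles at $e$. Pure paths around $v$ of length greater than $N_v$ vanish in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\beta z_i=\beta\beta^*\beta=z_i\beta$. For the other colour $j$ we have $\beta z_j=\beta\alpha\alpha^*$ and $z_j\beta=\gamma^*\gamma\beta$. This gives \eqref{eq:z}. Moreover $ze=ez$ is the difference of the two full cycles at $e$, and the remaining claims follow.

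(2), (3) In $\Lambda$, multiplication by $z$ sends a trivial path $e$ to the difference of the two full cycles at $e$. It sends a pure path around $v$, up to sign, to its prolongation by $N_v$ arrows. These images are linearly independent, which is (2). They span $z\Lambda$, and (3) follows since $B=\Lambda/z\Lambda$.
\end{proof}

In $B$, the words \emph{basis element} and \emph{coefficient} always refer to this basis. A pure path $\alpha\beta$ around $v$ with $\alpha\ne\beta$ has length $2\le\val(v)\le N_v$, so it is not in $I$. Hence $\Scyc$ is the set of closed zero relations, and
\begin{equation}\label{eq:S}
|\Scyc|=2b .
\end{equation}

\subsection{The socle and the centre}

Let $J\subset B$ be the ideal spanned by the non-trivial paths, and write $\soc B$ for the span of the $s_e$. Then $J$ annihilates $\soc B$ on both sides. Let $\tau\colon B\to\kk$ be the linear form with value $1$ on each $s_e$ and $0$ on the other basis elements.

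\begin{lemma}\label{lem:soc}
Let $\gamma\beta\alpha$ be an alternating path.
\begin{enumerate}[(1)]
\item $\beta B\cap B\alpha\subset\soc B$.
\item If $x\in t(\beta)B\alpha$ and $\gamma x=0$, then $x\in\soc B$.
\item $\tau(\beta x)=\tau(x\beta)$ for all $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The short paths occurring in elements of $\beta B$ have the colour of $\beta$, and those occurring in elements of $B\alpha$ have the other colour.

(2) Modulo $\soc B$, the element $x$ is a combination of short paths which end at $o(\gamma)$ and have the common colour of $\alpha$ and $\gamma$. Left multiplication by $\gamma$ sends them to distinct basis elements.

(3) For a path $x$, both sides are $1$ if $x=\beta^*$ and $0$ otherwise.
\end{proof}

For $v\in V$, let $c_v\in B$ be the sum of the closed paths of length $\val(v)$ around $v$. Let $u_v\in\soc B$ be the sum of the $s_e$ over the edges $e$ at $v$.

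\begin{lemma}\label{lem:centre}
The elements $1$, $c_v^i$ $(v\in V,\ 1\le i<m(v))$ and $s_e$ $(e\in E)$ form a basis of $Z(B)$.
\end{lemma}

\begin{proof}
The element $c_v$ commutes with the trivial paths and with the arrows around $v$, and all other arrows annihilate it on both sides. So the listed elements are central. They are independent by Lemma \ref{lem:z}(3).

A central element $x$ commutes with the trivial paths, so it is a combination of closed paths. Let $a_e$ be the coefficient of $e$ in $x$. For an edge $e$ at $v$ and $1\le i<m(v)$, let $a_{v,e,i}$ be the coefficient of $c_v^ie$. For an arrow $\alpha\colon e\to e'$ around $v$ we get
\[
0=\alpha x-x\alpha=(a_e-a_{e'})\alpha+\sum_{1\le i<m(v)}(a_{v,e,i}-a_{v,e',i})\,c_v^i\alpha .
\]
The $c_v^i\alpha$ with $0\le i<m(v)$ are distinct basis elements. So $a_{v,e,i}$ does not depend on $e$, and neither does $a_e$, because $\Gamma$ is connected.
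\end{proof}

\section{The second Hochschild cohomology group}\label{sec:3}

\subsection{$2$-Cocycles}

For the moment let $A=P/I$ be any quotient of the path algebra $P=\kk Q$ of any finite quiver. By a \emph{derivation} we mean a derivation $D\colon P\to A$ that vanishes on $Q_0$. It is determined by the values $D(\alpha)\in t(\alpha)Ao(\alpha)$ on the arrows, which can be chosen freely. A \emph{cocycle} is a homomorphism of $P$-bimodules $I\to A$. The restriction of a derivation to $I$ is a cocycle, which we call a \emph{coboundary}. These names are justified by a classical fact (compare \cite{BK} and \cite[Section 2.3]{SA}), whose proof we recall.

\begin{lemma}\label{lem:HH2}
$\HH^2(A)$ is isomorphic to the space of cocycles modulo coboundaries.
\end{lemma}

\begin{proof}
Write $\otimes$ for $\otimes_{\kk Q_0}$. The standard resolution
\[
0\to P\otimes\kk Q_1\otimes P\to P\otimes P\to P\to0,\qquad 1\otimes\alpha\otimes1\mapsto1\otimes\alpha-\alpha\otimes1,
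\]
splits as a sequence of left modules. So $A\otimes_P-$ turns it into a projective resolution of the right $P$-module $A$. The sequence $0\to I\to P\to A\to0$ maps to this resolution by $p\mapsto1\otimes p$. Computing $\mathrm{Tor}_1^P(A,A)$ from both, we obtain an exact sequence of $A$-bimodules
\[
0\to I/I^2\xrightarrow{\ \partial\ }A\otimes\kk Q_1\otimes A\to A\otimes A\to A\to0,
\]
where $\partial$ is induced by $\alpha_n\cdots\alpha_1\mapsto\sum_i\alpha_n\cdots\alpha_{i+1}\otimes\alpha_i\otimes\alpha_{i-1}\cdots\alpha_1$. The two middle terms are projective bimodules, so $\HH^2(A)$ is the cokernel of $\Hom_{A^e}(\partial,A)$. The target of this map is the space of cocycles, since every cocycle kills $I^2$. Its image is the space of coboundaries.
\end{proof}

We return to the Brauer graph algebra $B$. A cocycle is determined by its values on $z$ and on the zero relations, and these values are subject to just two equations for each arrow.

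\begin{proposition}\label{prop:cocycle}
Choose $\zeta\in\bigoplus_{e\in E}eBe$, and choose $\varphi(\beta\alpha)\in t(\beta)Bo(\alpha)$ for each zero relation $\beta\alpha$. These values extend to a cocycle $\varphi$ with $\varphi(z)=\zeta$ if and only if
\begin{align}
\gamma\,\varphi(\beta\alpha)&=\varphi(\gamma\beta)\,\alpha,\label{eq:C1}\\
\beta\zeta-\zeta\beta&=(-1)^i\bigl(\varphi(\beta\alpha)\,\alpha^*-\gamma^*\varphi(\gamma\beta)\bigr)\label{eq:C2}
\end{align}
for every alternating path $\gamma\beta\alpha$, where $i$ is the colour of $\beta$.
\end{proposition}

\begin{proof}
For necessity, apply $\varphi$ to $\gamma\beta\alpha$ and to \eqref{eq:z}.

Conversely, write a mixed path as $prq$ with $r$ a zero relation, and put $\varphi(prq)=p\varphi(r)q$. This does not depend on the chosen occurrence of a zero relation: two overlapping occurrences give the same value by \eqref{eq:C1}, and two disjoint occurrences both give $0$. So we have a bimodule map $\varphi\colon I_0\to B$. Extend it to $I=I_0+z\,\kk Q$ by
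\[
\varphi(y+za)=\varphi(y)+\zeta a\qquad(y\in I_0,\ a\in\kk Q).
\]
This is well defined. Indeed, if $za\in I_0$, then $a\in I_0$ by Lemma \ref{lem:z}(2), so the value already assigned to $za$ is $z\varphi(a)=0=\zeta a$.

The extension is right linear. It commutes with left multiplication by trivial paths, because these commute with $z$ and $\zeta$. For an arrow $\beta$, equations \eqref{eq:z} and \eqref{eq:C2} give
\[
\varphi(\beta za)=\varphi(\beta z-z\beta)a+\zeta\beta a=\beta\zeta a=\beta\varphi(za).\qedhere
\]
\end{proof}

In particular, \emph{the cocycles vanishing on $I_0$ are exactly the maps $\varphi_\zeta$ with $\zeta\in Z(B)$}, where
\[
\varphi_\zeta(I_0)=0,\qquad\varphi_\zeta(z)=\zeta .
\]

Until Example \ref{ex:local} we exclude the \emph{local Brauer tree algebras}, for which $\Gamma$ is a single edge with an end of multiplicity $1$. We use this assumption only through the following consequence:
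\begin{equation}\label{eq:nontriv}
\text{if $\{\alpha,\beta\}$ is a bigon, then $\alpha^*$ and $\beta^*$ are non-trivial paths.}
\end{equation}
Indeed, if $\alpha^*$ is trivial, then $\alpha$ is a loop around a vertex of multiplicity $1$. Then $\beta$ is a loop as well, so $\Gamma$ is a single edge.

For a bigon $F=\{\alpha,\beta\}$, labelled so that $\alpha$ has colour $1$, we define two cocycles by
\[
\psi_F^1(\beta\alpha)=o(\alpha),\quad\psi_F^1(\alpha\beta)=o(\beta);\qquad\qquad
\psi_F^2(\beta\alpha)=s_{o(\alpha)},\quad\psi_F^2(\alpha\beta)=0,
\]
with value $0$ on $z$ and on all other zero relations. Conditions \eqref{eq:C1} and \eqref{eq:C2} need checking only for $\alpha\beta\alpha$ and $\beta\alpha\beta$. For $\psi_F^1$ and $\alpha\beta\alpha$ they read $\alpha=\alpha$ and $0=\alpha^*-\alpha^*$, and symmetrically for $\beta\alpha\beta$. For $\psi_F^2$ every term is zero, because $\alpha,\beta,\alpha^*,\beta^*\in J$ by \eqref{eq:nontriv}.

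\subsection{$2$-Coboundaries}

Let $U\subset\soc B$ be the subspace spanned by the elements $m(v)u_v$ for $v\in V$.

\begin{lemma}\label{lem:cob}
For $\zeta\in Z(B)$, the cocycle $\varphi_\zeta$ is a coboundary if and only if $\zeta\in U$.
\end{lemma}

\begin{proof}
We must show that $U$ is the set of values $D(z)$ of the derivations $D$ with $D(I_0)=0$. Let $D$ be such a derivation, let $\beta$ be an arrow around $v$, and let $\beta\alpha$ be a zero relation. The pure paths parallel to $\beta$ and of its colour are the $c_v^i\beta$, and each $s_e$ can be written in either colour. Hence
\[
D(\beta)=f_\beta(c_v)\beta+x_\beta,
\]
where $f_\beta$ is a polynomial and $x_\beta$ is a combination of paths parallel to $\beta$, each of which is trivial or is short of the colour of $\alpha$.

We claim that $x_\beta$ contributes nothing to $D(z)$. From $0=D(\beta\alpha)=x_\beta\alpha+\beta D(\alpha)$ and Lemma \ref{lem:soc}(1) we get $x_\beta\alpha\in\soc B$. Right multiplication by $\alpha$ sends the paths in $x_\beta$ to distinct basis elements, and only $\alpha^*$ can be sent into $\soc B$. So $x_\beta\in\kk\alpha^*$. If $x_\beta\ne0$, then $\alpha^*$ is parallel to $\beta$, so $\{\alpha,\beta\}$ is a bigon. By \eqref{eq:nontriv}, $\alpha^*$ is then non-trivial and $N_v\ge2$. Replacing one occurrence of $\beta$ by $\alpha^*$ in a full cycle therefore produces a mixed path. This proves the claim.

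The full cycle around $v$ at an edge $e$ contains each arrow around $v$ exactly $m(v)$ times. Since $c_v$ is central and $c_vs_e=0$, the derivation $D$ sends this cycle to $m(v)a_vs_e$, where $a_v$ is the sum of the $f_\beta(0)$ over the arrows $\beta$ around $v$. Thus
\[
D(z)=\sum_{v\in V_1}a_v\,m(v)u_v-\sum_{v\in V_2}a_v\,m(v)u_v\in U .
\]
Conversely, the derivations with $D(\beta)\in\kk\beta$ for all $\beta$ kill $I_0$, and they realize every family $(a_v)$.
\end{proof}

\subsection{The cohomology in degree $2$}

For a cocycle $\varphi$ and a bigon $F=\{\alpha,\beta\}$ with $\alpha$ of colour $1$, put
\[
\lambda_F(\varphi)=\text{the coefficient of $o(\alpha)$ in $\varphi(\beta\alpha)$},\qquad
\kappa_F(\varphi)=\tau\bigl(\varphi(\beta\alpha-\alpha\beta)\bigr).
\]

\begin{proposition}\label{prop:exact}
Suppose that $B$ is not a local Brauer tree algebra. Then there is an exact sequence
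\[
0\longrightarrow Z(B)/U\xrightarrow{\ \zeta\mapsto\varphi_\zeta\ }\HH^2(B)\xrightarrow{\ (\lambda_F,\kappa_F)_F\ }\kk^{2b}\longrightarrow0,
\]
and the classes of the $\psi_F^1,\psi_F^2$ map to the standard basis of $\kk^{2b}$.
\end{proposition}

\begin{proof}
Let $D$ be a derivation and $F=\{\alpha,\beta\}$ a bigon. Then $D(\beta\alpha)\in J$, and $\tau$ kills
\[
D(\beta\alpha-\alpha\beta)=[D(\beta),\alpha]+[\beta,D(\alpha)]
\]
by Lemma \ref{lem:soc}(3). So the second map is well defined. By construction it kills every $\varphi_\zeta$ and sends the $\psi^1_F,\psi^2_F$ to the standard basis. The first map is well defined and injective by Lemma \ref{lem:cob}. It remains to show that a cocycle $\varphi$ with $\lambda_F(\varphi)=\kappa_F(\varphi)=0$ for all $F$ is cohomologous to one that vanishes on $I_0$.

\smallskip
\emph{Step 1: $\varphi$ sends every zero relation into $J$.} This is automatic for a zero relation that is not closed. For a bigon $F=\{\alpha,\beta\}$ with $\alpha$ of colour $1$, we have $\varphi(\beta\alpha)\in J$ because $\lambda_F(\varphi)=0$. Comparing the coefficients of $\alpha$ in $\alpha\varphi(\beta\alpha)=\varphi(\alpha\beta)\alpha$ gives $\varphi(\alpha\beta)\in J$.

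\smallskip
\emph{Step 2: we may assume that $\varphi$ sends every zero relation into $\soc B$.} A pure path parallel to a zero relation $\beta\alpha$ starts with $\alpha$ if it has the colour of $\alpha$, and ends with $\beta$ otherwise. By Step 1,
\[
\varphi(\beta\alpha)\in\beta y_\alpha+B\alpha\qquad\text{for some }y_\alpha\in t(\alpha)Bo(\alpha).
\]
Each arrow $\alpha$ is the first arrow of exactly one zero relation, so $D(\alpha)=y_\alpha$ defines a derivation, and $D(\beta\alpha)=\beta y_\alpha+y_\beta\alpha$. After subtracting $D|_I$ we have $\varphi(\beta\alpha)\in B\alpha$ for every zero relation $\beta\alpha$. For each alternating path $\gamma\beta\alpha$ it follows that
\[
\gamma\,\varphi(\beta\alpha)=\varphi(\gamma\beta)\,\alpha\in B\beta\alpha=0 .
\]
Hence $\varphi(\beta\alpha)\in\soc B$ by Lemma \ref{lem:soc}(2).

\smallskip
\emph{Step 3: we may assume that $\varphi(I_0)=0$.} Since $\soc B$ is spanned by closed paths, $\varphi$ now kills every zero relation that is not closed. For a bigon $F=\{\alpha,\beta\}$, the condition $\kappa_F(\varphi)=0$ says that $\varphi(\beta\alpha)=as_{o(\alpha)}$ and $\varphi(\alpha\beta)=as_{o(\beta)}$ with the same $a\in\kk$. The derivation sending $\alpha$ to $a\beta^*$ and all other arrows to $0$ has these same two values, and it kills all other zero relations. Subtracting one such coboundary for each bigon finishes the proof.
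\end{proof}

\begin{corollary}\label{cor:dim}
Suppose that $B$ is not a local Brauer tree algebra, and let $n$ be the number of vertices $v$ such that $m(v)=0$ in $\kk$. Then
\[
\dim_\kk\HH^2(B)=1+\max(1,n)+\sum_{v\in V}(m(v)-1)+|E|-|V|+|\Scyc| .
\]
If $n\le1$, in particular in characteristic zero, and if $T$ is a spanning tree of $\Gamma$, then the following cocycles represent a basis of $\HH^2(B)$:
\begin{enumerate}[(A)]
\item $\varphi_1$;
\item $\varphi_{c_v^i}$, for $v\in V$ and $1\le i<m(v)$;
\item $\varphi_{s_e}$, for the edges $e$ outside $T$;
\item $\psi_F^1$ and $\psi_F^2$, for the bigons $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $e$ joins $v$ to $w$, then the coefficient of $s_e$ in a combination $\sum a_vu_v$ is $a_v+a_w$. These coefficients vanish on all edges of a spanning tree $T$ exactly when $(a_v)$ takes a constant value on $V_1$ and the opposite value on $V_2$. In that case the whole combination is zero. This has two consequences.

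First, up to a scalar the only linear relation among the $u_v$ is $\sum_{V_1}u_v=\sum_{V_2}u_v$. It involves every vertex, so $\dim_\kk U=|V|-\max(1,n)$. Second, $U$ has zero intersection with the span of the $|E|-|V|+1$ elements $s_e$ with $e$ outside $T$. For $n\le 1$ these elements therefore give a basis of $(\soc B)/U$. Both assertions now follow from Proposition \ref{prop:exact}, Lemma \ref{lem:centre} and \eqref{eq:S}.
\end{proof}

In characteristic zero $n=0$, and we obtain Theorem \ref{thm:main}(1). The next example proves part (2).

\begin{example}\label{ex:local}
Let $\kk$ have characteristic zero and let $B$ be local. Since $J$ is nilpotent and $B/J\cong\kk^E$, the graph $\Gamma$ has one edge, and hence two vertices. Let $m_1\ge m_2$ be their multiplicities. Then
\[
B=\kk\langle x,y\rangle/(xy,\ yx,\ x^{m_1}-y^{m_2}),
\]
and $\{x,y\}$ is the only bigon. If $m_2>1$, Corollary \ref{cor:dim} gives
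\[
\dim_\kk\HH^2(B)=2+(m_1+m_2-2)+1-2+2=m_1+m_2+1 .
\]
If $m_2=1$, then $B\cong\kk[x]/(x^{m_1+1})$, and we apply Lemma \ref{lem:HH2} to this presentation. A cocycle is determined by its value on $x^{m_1+1}$, which can be any element of $B$. The coboundaries correspond to the values $(m_1+1)x^{m_1}D(x)$. So $\HH^2(B)\cong\kk[x]/(x^{m_1})$ has dimension $m_1$.
\end{example}

\begin{remark}
On the defining relations of $B$, the cocycles (A)--(D) take the same values as the standard cocycles of \cite[Proposition 3.9]{LWX} with all parameters equal to $1$. The reduction system used there also contains the redundant relations $\beta\beta^*\beta$ for the arrows $\beta$ of colour $2$. If $\gamma\beta$ is a zero relation, then $\beta\beta^*\beta=\gamma^*\gamma\beta-z\beta$, so every cocycle satisfies
\[
\varphi(\beta\beta^*\beta)=\gamma^*\varphi(\gamma\beta)-\varphi(z)\beta .
\]
This accounts for the remaining values listed in that proposition.
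\end{remark}

\end{document}
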